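\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Cat{\operatorname{Cat}}
\newcommand\vol{\operatorname{vol}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\ee{{\bf e}}
\newcommand\bb{{\bf b}}

\begin{document}

\title[Generalized Chan-Robbins-Yuen polytopes by integration by parts]{Volumes of generalized Chan-Robbins-Yuen polytopes by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type $C$ and type $D$ Chan-Robbins-Yuen polytopes have normalized volumes equal to a power of $2$ times a product of Catalan numbers. These formulas were conjectured by M\'esz\'aros and Morales, and their known proofs pass through subdivisions, dynamic Kostant partition functions and the Morris constant term identity. We prove both at once, from the definitions, by real integration by parts. The same argument gives the volume of the original Chan-Robbins-Yuen polytope.
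\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Chan-Robbins-Yuen polytope $CRY_n$ consists of the $n\times n$ doubly stochastic matrices that vanish above the superdiagonal \cite{cry}. Up to a lattice-preserving affine isomorphism, it is the polytope of unit flows from the first to the last vertex of the complete graph $K_{n+1}$ \cite{BV,mm}. The \textbf{normalized volume} $\vol(\mathcal P)$ of a $d$-dimensional integer polytope $\mathcal P\subset\R^N$ is $d!$ times its volume, measured so that a fundamental cell of the lattice $\Z^N\cap\operatorname{aff}(\mathcal P)$ has volume one. Write $\Cat(k)=\frac1{k+1}\binom{2k}{k}$. Zeilberger established the following conjecture of Chan, Robbins and Yuen by specializing the Morris constant term identity \cite{WM}.

\begin{theorem}\cite{Z}\label{thm:A}
For $n\ge1$ we have $\vol(CRY_{n+1})=\prod_{k=0}^{n-1}\Cat(k)$.
\end{theorem}

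M\'esz\'aros and Morales \cite{mm} defined analogues $CRYD_{n+1}$ and $CRYC_{n+1}$ for the root systems of types $D$ and $C$; the definitions are in Section \ref{sec:defs}. Their two conjectures on the volumes are now theorems.

\begin{theorem}\cite{Z1,Kim,CKM}\label{thm:D}
For $n\ge1$ we have
\[
\vol(CRYD_{n+1})=2^{(n-1)^2}\prod_{k=0}^{n-1}\Cat(k).
\]
\end{theorem}

\begin{theorem}\cite{CKM}\label{thm:C}
For $n\ge1$ we have
\[
\vol(CRYC_{n+1})=2^{n(n-1)}\prod_{k=0}^{n-1}\Cat(k).
\]
\end{theorem}

In \cite{mm} a subdivision argument shows that the volume for a loopless signed graph counts so-called dynamic integer flows, and hence is a constant term. Zeilberger \cite{Z1} and, independently, Kim \cite{Kim} obtained Theorem \ref{thm:D} by transforming this constant term into that of Morris. The type $C$ graph has loops, and Theorem \ref{thm:C}, the main result of Corteel, Kim and M\'esz\'aros \cite{CKM}, required more. They cut $CRYC_{n+1}$ into $n!$ pieces, applied the formula of \cite{mm} to each piece, and reassembled the dynamic flows by a bijection. They then reached the Morris identity by changes of variables in contour integrals.

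The proof given here uses none of these tools and quotes nothing beyond calculus. We express the volumes for two consecutive values of $n$ as the first and last terms of a sequence $M_0,\dots,M_n$ of real integrals. One integration by parts along each edge gives the ratio $M_k/M_{k-1}$. The loops merely add one term to this computation, so types $C$ and $D$ are handled together.

The idea of comparing the integrals of consecutive elementary symmetric polynomials by integration by parts is due to Aomoto \cite{Ao}, who used it for the Selberg integral. Baldoni and Vergne \cite{BV} adapted it to the residues in the Morris identity, and Morales and Shi \cite{MS} interpreted related recurrences in terms of type $A$ flow polytopes. The closest argument to ours is Shyntas's recent combinatorial proof of Theorem \ref{thm:A} \cite{Sh}. It starts from the formula for the volume as a Kostant partition function, proves a two-term recurrence by double counting, and then deletes the first vertex. Our induction has the same shape. What is new here is to run it on the volume integral itself, with the edge flows as variables, where it applies to signed graphs with or without loops.

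\medskip

\textbf{The plan of the paper.} Section \ref{sec:defs} defines the polytopes, and Section \ref{sec:int} writes their volumes as integrals. Section \ref{sec:proofs} proves Theorems \ref{thm:D} and \ref{thm:C}. Section \ref{sec:conc} recovers Theorem \ref{thm:A} and poses a question.

\section{Flow polytopes of types $C$ and $D$}
\label{sec:defs}

We use the definitions of \cite[Section 2]{CKM}. A \textbf{signed graph} $G$ has \textbf{negative edges} $(i,j,-)$ with $i<j$ and \textbf{positive edges} $(i,j,+)$ with $i\le j$. We identify the edge $(i,j,\pm)$ with the root $\alpha=\ee_i\pm\ee_j$, so a loop at $i$ is $2\ee_i$. A \textbf{flow} on $G$ is a vector $\bb=(b_\alpha)\in\R_{\ge0}^{E(G)}$, and its \textbf{netflow} is $\sum_\alpha b_\alpha\alpha$. The \textbf{flow polytope} $\F_G({\bf a})$ is the set of flows with netflow ${\bf a}$.

The graph $K_n^D$ has vertex set $[n]=\{1,\dots,n\}$ and both edges $(i,j,\pm)$ for every $i<j$. Adding a loop at every vertex gives $K_n^C$. The polytopes of Theorems \ref{thm:D} and \ref{thm:C} are
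\[
CRYD_{n+1}=\F_{K^D_{n+1}}(2,0,\dots,0),\qquad CRYC_{n+1}=\F_{K^C_{n+1}}(2,0,\dots,0).
\]
To treat them together, put $(G_n,\epsilon)=(K_n^D,0)$ in type $D$ and $(G_n,\epsilon)=(K_n^C,1)$ in type $C$. For $n\ge1$ let
\[
V_n=\vol\F_{G_{n+1}}(2,0,\dots,0).
\]

\section{Volumes of $CRYC_{n+1}$ and $CRYD_{n+1}$ via integrals over flows}
\label{sec:int}

Fix $n\ge1$. We regard the netflow $(a_1,\dots,a_n)$ of a flow $\bb$ on $G_n$ as a linear function of $\bb$, and define
\[
t_j=2+|a_j|,\qquad w=e^{-(|a_1|+\dots+|a_n|)/2},\qquad
\langle f\rangle_n=\int_{\R_{\ge0}^{E(G_n)}}f\,w\,d\bb .
\]
For the edgeless graph $K_1^D$ the integral means evaluation at $a_1=0$. Every edge has inner product at least $1$ with $(n,n-1,\dots,1)$, so $n\sum_j|a_j|\ge\sum_\alpha b_\alpha$. Thus $w$ decays exponentially, and $\langle f\rangle_n$ converges absolutely whenever $f$ has polynomial growth.

Label the vertices of $G_{n+1}$ by $0,1,\dots,n$. A flow on $G_{n+1}$ then consists of a flow $\bb$ on $G_n$, flows $p_j$ on $(0,j,+)$ and $q_j$ on $(0,j,-)$, and a flow $\ell$ on the loop at $0$. In type $D$ the variable $\ell$ is to be omitted throughout. The netflow on $G_{n+1}$ is
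\begin{equation}\label{eq:net}
2\ell+\sum_{j=1}^n(p_j+q_j)\quad\text{at vertex }0,\qquad\qquad a_j+p_j-q_j\quad\text{at vertex }j\in[n].
\end{equation}
Both lemmas of this section come from integrating out the edges at $0$. The first uses the standard description of a volume as an exponential integral over a cone.

\begin{lemma}\label{lem:vol}
We have $V_n=\langle1\rangle_n$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\F_{G_{n+1}}(2,0,\dots,0)$ and $d=\dim\mathcal P$. The netflow \eqref{eq:net} vanishes at $1,\dots,n$ exactly when $q_j=a_j+p_j$ for all $j$. On this subspace $(\bb,p_1,\dots,p_n,\ell)$ are lattice coordinates, and the flows form the full-dimensional cone
\[
\Gamma=\{\bb\ge0,\quad \ell\ge0,\quad p_j\ge\max(0,-a_j)\text{ for }j\in[n]\}.
\]
Half the netflow at $0$ is $y=\ell+\sum_j(p_j+a_j/2)$. This linear form has integer coefficients, because $\frac12\sum_ja_j$ is the total flow on the positive edges of $G_n$. The coefficient of $p_1$ is $1$, so replacing $p_1$ by $y$ is a unimodular change of coordinates. The slice of $\Gamma$ at height $y>0$ is $y\mathcal P$, and therefore
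\[
\int_\Gamma e^{-y}=\int_0^\infty e^{-y}\,\frac{y^d\,\vol(\mathcal P)}{d!}\,dy=V_n.
\]
On the other hand,
\[
\int_0^\infty e^{-\ell}\,d\ell=1\qquad\text{and}\qquad
\int_{\max(0,-a_j)}^\infty e^{-p_j-a_j/2}\,dp_j=e^{-|a_j|/2},
\]
so integrating over $\ell$ and the $p_j$ first gives $\int_\Gamma e^{-y}=\langle1\rangle_n$.
\end{proof}

\begin{lemma}\label{lem:step}
We have $V_{n+1}=\langle t_1t_2\cdots t_n\rangle_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vol} and \eqref{eq:net}, $V_{n+1}=\langle1\rangle_{n+1}$ is the integral over all flows on $G_{n+1}$ of
\[
e^{-\ell}\prod_{j=1}^ne^{-(p_j+q_j+|a_j+p_j-q_j|)/2}
=e^{-\ell}\prod_{j=1}^ne^{-\max(p_j+a_j/2,\;q_j-a_j/2)}.
\]
On the quadrant $p,q\ge0$ the function $\max(p+a/2,\,q-a/2)$ is at least $|a|/2$. For $s\ge0$, the set where it is at most $|a|/2+s$ is a rectangle of area $s(s+|a|)$. Hence
\[
\int_0^\infty\!\!\int_0^\infty e^{-\max(p+a/2,\;q-a/2)}\,dp\,dq
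=e^{-|a|/2}\int_0^\infty e^{-s}(2s+|a|)\,ds=(2+|a|)\,e^{-|a|/2}.
\]
Integrating over $\ell$ and all $p_j,q_j$ therefore leaves $t_1\cdots t_n\,w$.
\end{proof}

\section{Proofs of Theorems \ref{thm:D} and \ref{thm:C}}
\label{sec:proofs}

Let $\sigma_k$ be the $k$th elementary symmetric polynomial in $t_1,\dots,t_n$, and let $M_k=\langle\sigma_k\rangle_n$. Lemmas \ref{lem:vol} and \ref{lem:step} say that $M_0=V_n$ and $M_n=V_{n+1}$. The following recurrence connects them.

\begin{theorem}\label{thm:rec}
For $1\le k\le n$ we have
\[
k(k+1)\,M_k=4(n-k+1)(n+k-1+\epsilon)\,M_{k-1}.
\]
\end{theorem}

We first deduce the two volume formulas.

\begin{proof}[Proof of Theorems \ref{thm:D} and \ref{thm:C}]
Applying the recurrence for $k=1,\dots,n$ gives
\[
V_{n+1}=\frac{4^n}{(n+1)!}\,(n+\epsilon)(n+1+\epsilon)\cdots(2n-1+\epsilon)\,V_n
=2^{2n-1+\epsilon}\Cat(n)\,V_n.
\]
In both types $V_1=\langle1\rangle_1=1$. Since $\sum_{k=1}^{n-1}(2k-1+\epsilon)=(n-1)(n-1+\epsilon)$, we obtain
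\[
V_n=2^{(n-1)(n-1+\epsilon)}\prod_{k=0}^{n-1}\Cat(k).
\]
This is Theorem \ref{thm:D} when $\epsilon=0$ and Theorem \ref{thm:C} when $\epsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Put $r=n-k+1$ and $\partial_\alpha=\partial/\partial b_\alpha$. As $|a_j|$ is homogeneous of degree one in $\bb$, Euler's identity gives $\sum_\alpha b_\alpha\partial_\alpha t_j=t_j-2$ almost everywhere. Hence, almost everywhere,
\begin{equation}\label{eq:euler}
\sum_{\alpha\in E(G_n)}b_\alpha\,\partial_\alpha\sigma_k=\sum_{j=1}^n(t_j-2)\frac{\partial\sigma_k}{\partial t_j}=k\sigma_k-2r\sigma_{k-1}.
\end{equation}
To integrate the left side by parts, we find for each edge $\alpha$ a continuous, piecewise polynomial function $h_\alpha$ with $w\,\partial_\alpha\sigma_k=-\partial_\alpha(h_\alpha w)$. Since $w=e^{n-\sigma_1/2}$, this condition reads
\begin{equation}\label{eq:h}
\partial_\alpha\sigma_k=\tfrac12h_\alpha\,\partial_\alpha\sigma_1-\partial_\alpha h_\alpha .
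\end{equation}
We check it wherever the netflows at the endpoints of $\alpha$ are nonzero.

If $\alpha$ is the loop at $i$, then among $t_1,\dots,t_n$ only $t_i$ depends on $b_\alpha$. The function $h_\alpha=2\,\partial\sigma_k/\partial t_i$ does not involve $t_i$, so it satisfies \eqref{eq:h}.

If $\alpha=(i,j,\pm)$ with $i<j$, then only $t_i$ and $t_j$ depend on $b_\alpha$. Write
\[
\sigma_k=A+B(t_i+t_j)+Ct_it_j,
\]
where $A,B,C$ are the elementary symmetric polynomials of degrees $k,k-1,k-2$ in the other variables ($C=0$ if $k=1$), and set
\[
h_\alpha=2B+C\bigl(t_i+t_j+2+\min(0,\pm a_ia_j)\bigr).
\]
We have $\partial_\alpha t_i=\sgn(a_i)$ and $\partial_\alpha t_j=\pm\sgn(a_j)$, so there are two cases.
\begin{itemize}
\item If $\pm a_ia_j>0$, then $\partial_\alpha t_j=\partial_\alpha t_i$ and the minimum is $0$. Both sides of \eqref{eq:h} equal $\bigl(2B+C(t_i+t_j)\bigr)\,\partial_\alpha t_i$.
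\item If $\pm a_ia_j<0$, then $\partial_\alpha(t_i+t_j)=0$ and the minimum is $-(t_i-2)(t_j-2)$. Both sides of \eqref{eq:h} equal $C\,\partial_\alpha(t_it_j)$.
\end{itemize}

With the other flows fixed, \eqref{eq:h} thus holds for all but at most two values of $b_\alpha$. The function $b_\alpha h_\alpha w$ is continuous and piecewise smooth in $b_\alpha$, and it vanishes at $0$ and at $\infty$. Integrating by parts in $b_\alpha$, and then integrating over the other flows, we get
\begin{equation}\label{eq:parts}
\langle b_\alpha\,\partial_\alpha\sigma_k\rangle_n=\langle h_\alpha\rangle_n .
\end{equation}

It remains to add up the $h_\alpha$. The loops contribute $2\epsilon r\sigma_{k-1}$. For the two edges joining $i$ and $j$, the minima sum to $-|a_ia_j|=-(t_i-2)(t_j-2)$, so
\[
h_{(i,j,+)}+h_{(i,j,-)}=4B+4C(t_i+t_j)-Ct_it_j.
\]
Here $B$ is the sum of the monomials of $\sigma_{k-1}$ containing neither $t_i$ nor $t_j$, and $C(t_i+t_j)$ is the sum of those containing exactly one of them. Likewise $Ct_it_j$ is the sum of the monomials of $\sigma_k$ containing both. Counting the pairs $i<j$ for each monomial gives
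\begin{equation}\label{eq:sum}
\begin{split}
\sum_\alpha h_\alpha&=\left(4\binom r2+4(k-1)r+2\epsilon r\right)\sigma_{k-1}-\binom k2\sigma_k\\
&=2r(n+k-2+\epsilon)\,\sigma_{k-1}-\binom k2\sigma_k.
\end{split}
\end{equation}
By \eqref{eq:euler}, \eqref{eq:parts} and \eqref{eq:sum},
\[
kM_k-2rM_{k-1}=2r(n+k-2+\epsilon)M_{k-1}-\binom k2M_k,
\]
which rearranges to the claimed recurrence.
\end{proof}

\begin{example}
The graph $K_2^D$ has two edges. If $u$ is the larger and $v$ the smaller of their flows, then $w=e^{-u}$, $\sigma_1=4+2u$ and $\sigma_2=4+4u+u^2-v^2$. Evaluating $M_k=2\int_0^\infty\int_0^u\sigma_ke^{-u}\,dv\,du$ directly gives $(M_0,M_1,M_2)=(2,16,32)$. This agrees with the relations $2M_1=16M_0$ and $6M_2=12M_1$ of Theorem \ref{thm:rec}, and with the values $\vol(CRYD_3)=2$ and $\vol(CRYD_4)=32$.
\end{example}

\section{Conclusion}
\label{sec:conc}

Theorem \ref{thm:A} was not used above, and the same three steps prove it. Let $G_n=K_n$ have only the negative edges, so that $\sum_ja_j=0$. Keep the definitions of $w$, $\sigma_k$ and $M_k$, but put $t_j=1+\max(0,a_j)$, so that $w=e^{n-\sigma_1}$.

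First, the proof of Lemma \ref{lem:vol} gives $\vol(CRY_{n+1})=M_0$. Here $q_j$, $p_j$ and $\ell$ are the flows on the edges $(0,j)$, $(j,n+1)$ and $(0,n+1)$ of $K_{n+2}$, and $y$ is the flow out of $0$; the formulas for $\Gamma$ and $y$ are unchanged. Second, the proof of Lemma \ref{lem:step}, with $\ell$ and the $p_j$ omitted, gives $\vol(CRY_{n+2})=M_n$, because
\[
\int_0^\infty e^{-\max(a_j/2,\;q-a_j/2)}\,dq=t_je^{-|a_j|/2}.
\]
Third, for $\alpha=(i,j,-)$ we have $(t_i-1)(t_j-1)\,\partial_\alpha(t_i+t_j)=0$ wherever $a_ia_j\neq0$. It follows that $h_\alpha=B+C(t_i+t_j-t_it_j)$ satisfies $\partial_\alpha\sigma_k=h_\alpha\partial_\alpha\sigma_1-\partial_\alpha h_\alpha$, and so \eqref{eq:parts} holds. Euler's identity and the same count of pairs now give
\[
kM_k-rM_{k-1}=\left(\binom r2+(k-1)r\right)M_{k-1}-\binom k2M_k,
\]
that is, $k(k+1)M_k=(n-k+1)(n+k)M_{k-1}$. Hence $M_n=\Cat(n)M_0$, and Theorem \ref{thm:A} follows from $\langle1\rangle_1=1$.

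The recurrences in types $A$ and $C$ differ only by a factor of $4$, which accounts for the identity $\vol(CRYC_{n+1})=4^{\binom n2}\vol(CRY_{n+1})$. Our proof is elementary but not bijective. Is there a bijective version of Theorem \ref{thm:rec}, like the one found in \cite{Sh} for a related recurrence in type $A$?

\end{document}
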